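\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\tW}{\widetilde W}
\newcommand{\lra}{\longrightarrow}

\title[A gap in the dimensions of Voisin loci]{A gap in the dimensions of Voisin loci in the moduli space of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

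\begin{abstract}
Let $V_k(A)$ be the set of points $x$ of a complex abelian variety $A$ such that $(\{x\}-\{0_A\})^{*k}=0$ in $CH_0(A)_\QQ$. Colombo, Naranjo and Pirola showed that a family of abelian varieties of dimension $g\ge 3$, each generated by a curve contained in $V_2$, has at most $2g-1$ moduli. We prove that it has at most $g+1$ moduli unless its very general member is isogenous to a hyperelliptic Jacobian, and that $g+1$ is optimal for every $g\ge 3$. Above this threshold we determine all the curves in $V_2$.

We also show that pairs $(A,x)$, where $x\in V_2(A)$ is a point generating $A$, depend on at most $2g$ parameters, and we give a bound of the same kind for $V_k$ when $A$ is simple.
\end{abstract}

\maketitle

\section{Introduction}

To a complex abelian variety $A$ and an integer $k\geq 1$, Voisin attaches in \cite{Vo1} the set
\[
V_k(A)=\{x\in A\mid (\{x\}-\{0_A\})^{*k}=0 \text{ in } CH_0(A)_\QQ\},
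\]
where $*$ is the Pontryagin product. It is a countable union of subvarieties of dimension at most $k-1$. The basic example of a curve in $V_2$ is a hyperelliptic curve $H\subset JH$, which we always embed by means of a Weierstrass point.

Let $\cA_g^\delta$ be the moduli space of $g$-dimensional abelian varieties with a polarization of type $\delta$. An irreducible curve \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety, and a point \emph{generates} $A$ if its multiples are Zariski dense. We consider the irreducible subvarieties $\cY\subset\cA_g^\delta$ with the following property:
\begin{equation}\label{hyp}\tag{$*$}
\text{for very general $y\in\cY$, some curve in $V_2(A_y)$ generates $A_y$.}
\end{equation}
Colombo, Naranjo and Pirola prove in \cite{CNP} that \eqref{hyp} implies $\dim\cY\le 2g-1$ when $g\ge3$. This is the dimension of the hyperelliptic locus, and they suggest that curves in $V_2$ should be related to hyperelliptic curves. Our main result establishes this relation as soon as $\dim \cY\ge g+2$.

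\begin{thm}\label{main}
Let $g\ge3$, let $\cY\subset\cA_g^\delta$ satisfy \eqref{hyp}, and let $y\in\cY$ be very general.
\begin{enumerate}
\item[a)] If $\dim\cY\ge g+1$, then $A_y$ has Picard number one.
\item[b)] If $\dim\cY\ge g+2$, there is a unique hyperelliptic curve $H$ of genus $g$ admitting an isogeny $\psi:JH\to A_y$. For a suitable $\psi$, the irreducible curves in $V_2(A_y)$ are exactly the irreducible curves $C$ such that $mC=m'\psi(H)$ for some positive integers $m,m'$.
\end{enumerate}
\end{thm}

Here $mC$ is the image of $C$ under multiplication by $m$. By a), the isogeny in b) respects the polarizations up to a scalar. Hence a maximal subvariety satisfying \eqref{hyp} either is the closure of an isogeny translate of the hyperelliptic locus, of dimension $2g-1$, or has dimension at most $g+1$. This bound is optimal:

\begin{thm}\label{sharp}
For every $g\ge3$ there is a subvariety $\cY\subset\cA_g$ of dimension $g+1$ which satisfies \eqref{hyp} and whose very general member is not isogenous to a hyperelliptic Jacobian.
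\end{thm}

The threshold in a) is also optimal (Remark \ref{last}), and so is the threshold for the uniqueness of $H$, because of Mestre's $(g+1)$-dimensional families of pairs of isogenous hyperelliptic Jacobians \cite{Me}.

On the way we obtain a version of the theorem of \cite{CNP} in which no curve is required.

\begin{thm}\label{points}
Let $\cZ$ be an irreducible subvariety of the universal abelian variety over a level cover of $\cA_g^\delta$, made of pairs $(A,x)$ with $x\in V_k(A)$. Assume that $x$ generates $A$ for very general $(A,x)\in\cZ$.
\begin{enumerate}
\item[a)] If $k=2$, then $\dim\cZ\le 2g$.
\item[b)] If $2\le k\le g$ and the very general $A$ is simple, then $\dim\cZ\le kg-\binom{k-1}{2}$.
\end{enumerate}
\end{thm}

The universal hyperelliptic curve attains the bound in a). The bound in b) is also attained for $k=g=3$ (Proposition \ref{theta}). We do not know the optimal bound in the other cases with $k\ge3$.

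Apart from \cite{CNP}, the closest earlier results are the following. Voisin \cite[Theorem 1.2]{Vo2} proves that $V_2(A)$ consists of torsion points when $A$ is a very general abelian variety of dimension at least $4$ or a very general Jacobian of genus $4$, and she expects the same for Jacobians of higher genus. Naranjo and Pirola \cite{NP} obtain the bound $2g-1$ for quotients of hyperelliptic Jacobians. They also show, for $g\geq 5$, that a subvariety of $\mathcal M_g$ attaining it is the hyperelliptic locus or lies in the trigonal locus. We confirm Voisin's expectation and eliminate the trigonal alternative.

\begin{cor}\label{coro}
\begin{enumerate}
\item[a)] Let $\cY\subset\cA_g^\delta$ be irreducible of dimension at least $2g+1$, with simple very general member $A_y$. Then $V_2(A_y)$ is the set of torsion points. This applies to the very general Jacobian of any genus $g\ge4$.
\item[b)] For $g\ge4$, the hyperelliptic locus is the only closed irreducible subvariety of $\mathcal M_g$ of dimension $2g-1$ whose Jacobians satisfy \eqref{hyp}.
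\end{enumerate}
\end{cor}

In section 2 we translate the condition $x\in V_k(A)$ into linear algebra, by means of the infinitesimal invariant of a power of a divisor used in \cite{Vo2}. In section 3 we control the degenerate cases of this linear algebra with the Ax--Schanuel theorem of \cite{BCFN}, and we prove Theorem \ref{points}. That theorem is also applied in \cite{Vo2}, in an argument credited to Baldi, and our use of it is in the spirit of the study of Betti maps in \cite{ACZ}. In section 4 we show that the tangent spaces of $\cY$ consist of Hankel matrices when $\dim\cY\ge g+1$. In section 5 the adjoint argument of \cite{CP}, \cite{NP} and \cite{CNP} shows that the Gauss image of the curve is a rational normal curve, and a differential equation then produces the hyperelliptic curve. Theorem \ref{sharp} is proved in section 6.

\section{Preliminaries on the sets $V_k$ and their infinitesimal invariants}

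\subsection{First properties}
Chow groups have rational coefficients. We use the following facts from \cite{Vo1} and \cite[section 2]{CNP}. The sets $V_k$ are preserved by homomorphisms and by inverse images under isogenies, and in a family they form a countable union of closed subvarieties. If $\Theta$ is an ample divisor, then $x\in V_k(A)$ if and only if $(\Theta_x-\Theta)^k=0$ in $CH^k(A)$. In terms of Beauville's decomposition $CH^p(A)=\bigoplus_{s\le p}CH^p_s(A)$ (see \cite{Be}), this happens if and only if the component of $\{x\}$ in $CH^g_k(A)$ is zero.

It is asked in \cite[section 2]{CNP} whether $V_3(JC)$ has dimension $1$ or $2$ for a generic plane quartic $C$. The next proposition shows that the answer is $2$. It gives a family $\cZ$ of dimension $8$ for $k=g=3$.

\begin{prop}\label{theta}
Let $\kappa$ be a theta characteristic on a smooth curve $C$ of genus $g$. Then $\Theta=W_{g-1}(C)-\kappa$ is contained in $V_g(JC)$.
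\end{prop}

\begin{proof}
For $D'$ effective of degree $g-1$, let $\varepsilon(D')$ be the component of $\{D'-\kappa\}$ in $CH^g_g$. Given $D=p_1+\dots+p_g$, define $\iota:C\to JC$ by $\iota(p)=D-p-\kappa$. By Riemann's theorem $\iota^*\Theta\sim D$, so $\sum_i\{D-p_i-\kappa\}=\Theta\cdot\iota_*C$. Since $\Theta\in CH^1_0$ and $CH^{g-1}_g=0$, we get $\sum_i\varepsilon(D-p_i)=0$.

Fix $o\in C$ and take $D=D'+o$. The relation expresses a nonzero multiple of $\varepsilon(D')$ in terms of divisors having fewer points different from $o$. By induction $\varepsilon(D')=0$.
\end{proof}

\subsection{The infinitesimal relation}
Let $\cA\to S$ be a polarized abelian scheme over a smooth irreducible variety, with a nowhere zero section $x$. To \emph{shrink} $S$ will mean to replace it by a connected finite \'etale cover of a dense Zariski open subset. Locally in the analytic topology we write
\[
A_s=\CC^g/(\delta\ZZ^g+\tau(s)\ZZ^g),\qquad x_s=[z(s)],
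\]
with $\tau$ symmetric. Let $w_1,\dots,w_g$ be the basis of $W=H^{1,0}(A_s)$ dual to the standard basis $v_1,\dots,v_g$ of $W^*=\CC^g$. Put $T=T_sS$ and $\tW=W\oplus\CC\eta$, and define a product
\[
\tW\otimes W\lra T^*,\qquad w_i\cdot w_j=d\tau_{ij},\qquad \eta\cdot w_j=dz_j .
\]
At a general point, $\dim W\cdot W$ is the number of moduli of the $A_s$, and $\dim\tW\cdot W$ is the number of moduli of the pairs $(A_s,x_s)$.

This product is intrinsic and algebraic. Indeed, the spaces $H^1(A_s,\{0,x_s\};\CC)$ form an algebraic flat bundle $\cH$ with regular singularities, underlying an admissible variation of mixed Hodge structure with $F^1=W$. A form $e\in W$, seen as a row vector, has flat coordinates $(e\delta,e\tau,ez)$. This identifies $\tW$ with $(\cH/W)^*$, the subspace $W\subset\tW$ with the annihilator of the weight zero line, and the product with the map $W\to\cH/W\otimes\Omega_S^1$ induced by the connection. Two consequences will be used.
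\begin{enumerate}
\item[(P1)] Let $B$ be a quotient of the family in which $x$ is nonzero, and let $W_B\subset W$ be its space of forms. Multiplication by $e\in W_B$ factors through a surjection $\tW\to\tW_B$, under which the preimage of $W_B$ is $W$, and it induces the product attached to $B$.
\item[(P2)] If $W=W_1\oplus W_2$ comes from an orthogonal decomposition of the real variation $H^1(A_s,\mathbb R)$, then $W_1\cdot W_2=0$.
\end{enumerate}

In the exterior algebra $\bigwedge(T^*\oplus W^*)$ consider the elements
\[
\theta_i=\sum_j d\tau_{ij}\wedge v_j,\qquad \phi=\sum_j dz_j\wedge v_j .
\]

\begin{prop}\label{ideal}
If $x_s\in V_k(A_s)$ for all $s$, then at every point of a dense Zariski open subset of $S$ the power $\phi^k$ belongs to the ideal $(\theta_1,\dots,\theta_g)$.
\end{prop}

\begin{proof}
Let $\mathcal L$ be the line bundle on $\cA$, trivial along the zero section, which the polarization attaches to $x$. The cycle $c_1(\mathcal L)^k$ vanishes on every fibre. By \cite{BS} it vanishes over a dense open subset of $S$. For $s$ in this subset its class in $H^k(A_s,\Omega^k_{\cA}|_{A_s})$ is zero.

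To compute this class, write the points of $\CC^g$ as $u=\delta a+\tau b$ with $a,b$ real. The torus $\mathbb R^{2g}/\ZZ^{2g}$ acts holomorphically on the local family by translating $(a,b)$. The $(1,0)$-forms $\alpha_i=du_i-\sum_jb_j\,d\tau_{ij}$ and the $(0,1)$-forms $\bar\partial b_j$ are invariant. Identify $\bar\partial b_j|_{A_s}$ with $v_j$. The invariant part of the Dolbeault complex of $\Omega^\bullet_\cA|_{A_s}$ is then the exterior algebra on $T^*\oplus W^*\oplus\langle\alpha_1,\dots,\alpha_g\rangle$. Its differential kills $T^*\oplus W^*$ and sends $\alpha_i$ to $\theta_i$.

Up to taking its dual, $\mathcal L$ has factor of automorphy $\exp(-2\pi i\,m\cdot z)$ for the period $\delta m'+\tau m$. So $d+2\pi i\sum b_j\,dz_j$ is a connection of type $(1,0)$ on $\mathcal L$, and the Dolbeault class of $\mathcal L$ is represented by a nonzero multiple of $\phi$. Hence $\phi^k$ is $\bar\partial$-exact. Averaging over the torus, it has an invariant primitive. Setting the $\alpha_i$ equal to zero in the resulting identity gives the statement.
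\end{proof}

For a subspace $E\subset W$ we put $T_E=(W\cdot E)^\perp\subset T$ and define
\[
\phi_E:T_E\lra E^*,\qquad \phi_E(\xi)(e)=\xi(\eta\cdot e).
\]

\begin{cor}\label{linalg}
At every point of the open set of Proposition \ref{ideal}:
\begin{enumerate}
\item[a)] If $\dim E=k$, then $\phi_E$ is not surjective.
\item[b)] Let $k=2$, let $\partial\in T$ satisfy $d\tau(\partial)=0$, and put $v=dz(\partial)\in W^*$. There is a linear map $M:W\to\tW$ such that, for all $e,e'\in W$,
\begin{equation}\label{M}
M(e)\equiv e(v)\eta \pmod W,\qquad M(e)\cdot e'=M(e')\cdot e .
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
The restriction to $\bigwedge(T_E^*\oplus E^*)$ kills the $\theta_i$, hence it kills $\phi^k$. This says that $\bigwedge^k\phi_E=0$, which is a).

For b), write $\phi^2=\sum\theta_i\wedge a_i$, where by homogeneity we may take $a_i\in T^*\otimes W^*$. Contraction with $\partial$ gives $\phi\wedge v=\sum\theta_i\wedge m_i$ in $T^*\otimes\bigwedge^2W^*$, for some $m_i\in W^*$. Evaluating on $e\wedge e'$ we see that $M(e)=e(v)\eta-\sum e(m_i)w_i$ satisfies \eqref{M}.
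\end{proof}

\section{Forms with constant periods and the bound for points}

Let $\cH$ be an algebraic flat bundle with regular singularities on a smooth irreducible variety $S'$. Fix $s\in S'$ and let $G\subset GL(\cH_s)$ be the Zariski closure of the monodromy. Consider the pairs $(s',\rho)$, where $\rho:\cH_{s'}\to\cH_s$ is a parallel transport followed by an element of $G$. By regularity they form an algebraic principal $G$-bundle $\mathcal P\to S'$. The next lemma is a case of \cite[Theorem A]{BCFN}; we recall the argument, which is short in this setting.

\begin{lem}\label{AS}
Assume that $G$ is connected and that its radical is unipotent. Let $L$ be a small connected complex submanifold through $s$ which is Zariski dense in $S'$, and let $\widehat L\subset\mathcal P$ be its lift by parallel transport. Then the Zariski closure $Y$ of $\widehat L$ satisfies $\dim Y\ge\dim L+\dim G$.
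\end{lem}

\begin{proof}
Locally on $\mathcal P$ write $\rho=\mu\rho_0$, with $\rho_0$ a parallel transport and $\mu\in G$. The connection form $\omega=d\mu\,\mu^{-1}$ is algebraic, with values in $\mathfrak g=\operatorname{Lie} G$. Let $Y^\circ\subset Y$ be a smooth dense open set on which $\omega|_Y$ has constant rank. The subspace $\omega(T_qY)\subset\mathfrak g$ is a translate of the tangent space at $\mu(q)$ to the local image $\mu(Y)$. As $\mu$ is constant on $\widehat L$, this subspace is locally constant for $q\in\widehat L\cap Y^\circ$. By Zariski density it equals a fixed $\mathfrak h$ on all of $Y^\circ$, and by the Maurer--Cartan equation $\mathfrak h$ is a subalgebra.

Let $G'\subset G$ be the corresponding analytic subgroup. Along paths in $Y^\circ$ the function $\mu$ stays in a coset of $G'$, so the monodromy of $\pi_1(Y^\circ)$ lies in a conjugate of $G'$. Since $Y^\circ$ dominates $S'$, the image of $\pi_1(Y^\circ)$ has finite index in $\pi_1(S')$. Thus $G'$ is Zariski dense in $G$, and by Chevalley's theorem $[\mathfrak g,\mathfrak g]\subset\mathfrak h$. As $G/[G,G]$ is a vector group, we get $\mathfrak h=\mathfrak g$. The inequality follows because $\omega$ vanishes on $\widehat L$.
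\end{proof}

We return to the family $(\cA,x)$ over $S$. Let $e_1,\dots,e_k$ be algebraic sections of the bundle $W$, and let $E$ be their span. Their periods define a local map
\[
\sigma=(e_l\delta,\ e_l\tau,\ e_lz)_{1\le l\le k}.
\]

\begin{prop}\label{periods}
Assume that, for very general $s\in S$:
\begin{enumerate}
\item[i)] $x_s$ generates $A_s$;
\item[ii)] $e_1,\dots,e_k$ are linearly independent on every nonzero abelian subvariety of $A_s$;
\item[iii)] $\phi_E$ is not surjective.
\end{enumerate}
Then, at a general point of $S$, the forms $d\tau$ and $dz$ vanish on $\ker d\sigma$.
\end{prop}

\begin{proof}
We can assume that $\sigma$ has constant rank. Let $L$ be a connected local fibre of $\sigma$ through a very general point, and let $S'$ be its Zariski closure. We must show that $\tau$ and $z$ are constant on $L$. By Baire's theorem we can choose $s\in L$ which is very general in $S'$; in particular i)--iii) hold at $s$. Shrink $S'$ around $s$ so that it is smooth and the Zariski closure $G$ of the monodromy of $\cH|_{S'}$ is connected.

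We use three results of Hodge theory. The image of $G$ in $GL(H^1(A_s))$ is semisimple \cite[4.2]{De}. The invariants of an admissible variation of mixed Hodge structure form a constant subvariation \cite{SZ}, \cite{An}. The group $G$ is normal in the Mumford--Tate group of the very general fibre \cite[Theorem 1]{An}.

The kernel $G_u$ of $G\to GL(H^1(A_s))$ is a subspace of $\operatorname{Hom}(H^1(A_s),\CC)=H_1(A_s,\CC)$ defined over $\QQ$. By the first result it is the radical of $G$. By the third it is a sub-Hodge structure, so $G_u=H_1(B,\CC)$ for an abelian subvariety $B\subset A_s$.

Put $\sigma_0=\sigma(s)\in\cH_s^k$. The algebraic set
\[
\{(s',\rho)\in\mathcal P\mid \rho(e_1(s'),\dots,e_k(s'))=\sigma_0\}
\]
contains $\widehat L$. It therefore dominates $S'$, and so $\sigma$ maps $S'$, near $s$, into the closure of the orbit $G\sigma_0$. Its nonempty fibres over $S'$ are cosets of the stabilizer of $\sigma_0$, so Lemma \ref{AS} gives
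\[
\dim S'-\dim L\ge\dim G\sigma_0 .
\]
The left side is the rank of $\sigma|_{S'}$ at $s$. Hence $d\sigma(T_sS')$ is the whole tangent space of the orbit.

An element $\gamma\in G_u$ fixes the periods $e_l\delta$ and $e_l\tau$, and adds $\int_\gamma e_l$ to $e_lz$. If $B\ne0$, then by ii) these $k$ integrals take arbitrary values. So there are tangent vectors $\xi$ with $de_l(\xi)=0$ and $e_l\,d\tau(\xi)=0$ for all $l$, and with arbitrary $e_l\,dz(\xi)$. This contradicts iii). Therefore $B=0$ and $G$ is semisimple.

It follows that the $G$-invariant part of $H_1(A_s,\{0,x_s\};\QQ)$ surjects onto the weight zero quotient $\QQ$. This invariant part is a mixed Hodge substructure. It meets $H_1(A_s,\QQ)$ in the homology of an abelian subvariety $A_0$, and it splits the extension defined by $x_s$ in $A_s/A_0$. So $x_s$ is torsion in $A_s/A_0$, and $A_0=A_s$ by i). Thus the whole variation is constant on $S'$, as we wanted.
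\end{proof}

\begin{cor}\label{count}
Let $R\subset W$ be an algebraic subbundle of rank $m\ge1$. Assume that, for very general $s$, the point $x_s$ generates $A_s$, the space $R_s$ does not vanish identically on any nonzero abelian subvariety, and $\eta\cdot e\in W\cdot e$ for general $e\in R_s$. Then, for general $s$ and general $e\in R_s$,
\[
\dim\tW\cdot W+m\le g+\dim\tW\cdot e\le 2g .
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{periods}, with $k=1$, to the total space of $R$ and its tautological section $e$. It shows that $\sigma$ has the same rank as the map $(e,\tau,z)$, and this rank is at least $m+\dim\tW\cdot W$. On the other hand, the components of $d\sigma$ are spanned by those of $de$, $e\,d\tau$ and $e\,dz$, so the rank is at most $g+\dim\tW\cdot e$. Finally $\tW\cdot e=W\cdot e$ has dimension at most $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
We begin with b). Proposition \ref{periods} applies to the bundle of $k$-frames of $W$ over the smooth locus of $\cZ$: condition ii) holds by simplicity, and iii) by Corollary \ref{linalg}. Take a general frame at a general point of $\cZ$, and let $\xi\in\ker\phi_E$ be a tangent vector to $\cZ$. The lift of $\xi$ with $de_1=\dots=de_k=0$ lies in $\ker d\sigma$. Hence $d\tau(\xi)=dz(\xi)=0$, that is, $\xi=0$. So $\phi_E$ is injective and not surjective, and
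\[
\dim\cZ=\dim W\cdot E+\dim T_E\le kg-\binom k2+(k-1)=kg-\binom{k-1}2 .
\]
This proves a) when $A$ is simple of dimension at least $2$, and a) is obvious for $g=1$. In general, after shrinking, the family is isogenous to a product of families with simple very general fibres. Each projection of $x$ lies in $V_2$ and generates its factor, and we add up the bounds.
\end{proof}

\section{A family of curves and the tangent space of the base}

We now start the proof of Theorem \ref{main}. Let $\cY$ satisfy \eqref{hyp}, with $n=\dim\cY\ge g+1$. The relative Chow varieties have countably many components, and curves in $V_2(A)$ cannot move inside $V_2(A)$ since $\dim V_2(A)\le 1$. Hence, for very general $y$, every irreducible curve in $V_2(A_y)$ is a very general member of one of countably many families
\begin{equation}\label{family}
\cC\stackrel{f}{\lra}\cA\lra\cU .
\end{equation}
Here $\cU$ is smooth, $\cU\to\cY$ is dominant and generically finite, $\cC\to\cU$ is a smooth projective family of curves, and each $f_y$ is birational onto a curve in $V_2(A_y)$.

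Choose a family whose curves generate. We apply section 2 to a dense open subset $S\subset\cC$, the pull-back of $\cA$, and the section $x=f$. Then $x_s$ generates $A_s$ for very general $s$, and
\[
\dim W\cdot W=n,\qquad \dim\tW\cdot W=n+1 .
\]
Let $\partial$ be a nonzero vector field tangent to the fibres of $S\to\cU$. Corollary \ref{linalg} gives maps $M$ satisfying \eqref{M}, where $v$ spans the tangent line to the curve. These conditions are affine linear in $M$, so after shrinking $S$ we can choose $M$ algebraically in $s$.

\begin{prop}\label{noeigen}
At a general point of $S$ there is no $e\neq 0$ in $W$ with $M(e)\in\CC e$.
\end{prop}

\begin{proof}
Suppose the contrary. Shrinking $S$ and subtracting an eigenvalue, which preserves \eqref{M}, we can assume that $R=\ker M$ is a subbundle of rank $m\ge1$. The subspace $M(W)\subset\tW$ has codimension $m+1$ and is not contained in $W$. By \eqref{M} we have $M(W)\cdot e=0$ for $e\in R$, hence
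\[
\eta\cdot e\in W\cdot e,\qquad \dim\tW\cdot e\le m+1 .
\]
Let $B$ be the quotient of the very general fibre $A$ by the largest abelian subvariety on which $R$ vanishes. After shrinking, it is defined over $S$. By (P1), Corollary \ref{count} applies to $R\subset W_B$ and gives
\begin{equation}\label{B}
\dim\tW\cdot W_B\le\dim B+1 .
\end{equation}

Shrinking again, choose simple quotients $B_i$, of dimension $g_i$, such that $A\to B\times\prod B_i$ is an isogeny. Since the curve is not contracted in $B$, there is a section $e_0$ of $W_B$ with $e_0(v)\ne0$. Put $\eta'=M(e_0)$. Then $\eta'\notin W$, and by \eqref{M}
\[
\eta'\cdot W=M(W)\cdot e_0\subset\tW\cdot W_B .
\]
Let $R_i$ be the kernel of multiplication by $\eta'$ on $W_{B_i}$, and let $m_i$ be its rank. Then $\tW\cdot W_{B_i}$ meets $\tW\cdot W_B$ in dimension at least $g_i-m_i$. Moreover
\[
\dim\tW\cdot W_{B_i}\le 2g_i-m_i .
\]
This follows from Theorem \ref{points} if $m_i=0$, and from Corollary \ref{count} applied to $R_i\subset W_{B_i}$ if $m_i>0$. So $\tW\cdot W_{B_i}$ has dimension at most $g_i$ modulo $\tW\cdot W_B$. Together with \eqref{B} this gives
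\[
n+1=\dim\tW\cdot W\le\dim B+1+\sum g_i=g+1,
\]
which contradicts $n\ge g+1$.
\end{proof}

For general $y\in \cU$ put $\TT=T_y\cU\subset \operatorname{Sym}^2W^*$, so that $W\cdot W=\TT^*$. We write $\CC[t]_d$ for the space of polynomials of degree at most $d$.

\begin{cor}\label{hankel}
After shrinking $\cU$, there is an algebraic frame $u_0,\dots,u_{g-1}$ of $W$ such that $u_i\cdot u_j$ depends only on $i+j$. Thus, identifying $u_i$ with $t^i$,
\[
W=\CC[t]_{g-1},\qquad \TT\subset\CC[t]_{2g-2}^*\subset \operatorname{Sym}^2W^* .
\]
\end{cor}

\begin{proof}
We work along a general multisection of $S\to\cU$. The map $M$ sends the hyperplane $W_0=\{e\mid e(v)=0\}$ into $W$. Imposing $g-1$ successive linear conditions, we find $u_0\ne0$ such that $u_0,Mu_0,\dots,M^{g-2}u_0$ lie in $W_0$. Put $u_i=M^iu_0$ for $i\le g-1$. If some $u_j$ belonged to $\langle u_0,\dots,u_{j-1}\rangle$, this span would be $M$-stable and would contain an eigenvector. So the $u_i$ form a basis by Proposition \ref{noeigen}. Finally \eqref{M} gives $u_{i+1}\cdot u_j=u_i\cdot u_{j+1}$ for $i,j\le g-2$.
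\end{proof}

By looking at degrees, the span of the products of two nonzero spaces of polynomials satisfies
\begin{equation}\label{sum}
\dim W_1W_2\ge\dim W_1+\dim W_2-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, a)]
If the Picard number is greater than one, then after shrinking $\cU$ the family has a non-scalar endomorphism fixed by the Rosati involution. Its real eigenspaces give a nontrivial decomposition $W=W_1\oplus W_2$ as in (P2). By \eqref{sum}, the kernel of the surjection $\CC[t]_{2g-2}\to\TT^*$ has dimension at least $g-1$. So $n\le g$, a contradiction.
\end{proof}

\section{The geometry of the Gauss map and end of the proof}

From now on $n\ge g+2$. We keep the frame $u_i$ of Corollary \ref{hankel}, and we let $f:\cC\to\cA$ be \emph{any} of the families \eqref{family}, pulled back to a common base $\cU$. By part a) its curves generate. Fix a very general $y\in\cU$ and write $C=C_y$, $A=A_y$.

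Put $r=2g-n$, so that $1\le r\le g-2$ and $\TT$ has codimension $r-1$ in $\CC[t]_{2g-2}^*$. The evaluations $ev_a$, $a\in\CC$, span this space, so any $r-1$ general ones form a basis modulo $\TT$. Hence, for general $t_1,\dots,t_r$, there is a vector
\begin{equation}\label{xi}
\xi=c_1ev_{t_1}+\dots+c_rev_{t_r}\in\TT,\qquad c_1\cdots c_r\ne0 .
\end{equation}
As a quadratic form on $W$, it has kernel
\[
K=P\cdot\CC[t]_{g-1-r},\qquad P=\prod_i(t-t_i),\qquad \dim K=g-r\ge2 .
\]

The deformation $\xi$ of $C$ corresponds to an extension
\[
0\lra\mathcal O_C\lra\cF\lra\omega_C\lra0 ,
\]
where $\cF^*\subset T_\cC|_C$ consists of the vectors projecting to $\CC\xi$. For $e\in W$, the coboundary of $f^*e$ is the pull-back of $\xi\cdot e\in H^1(A,\mathcal O_A)$. This pull-back is injective, so $f^*e$ can lift to $H^0(C,\cF)$ only if $e\in K$. For $e\in K$ there is a distinguished lift $\tilde e=e\,dz$. It does not depend on the determination of $z$, because $e\,d\tau(\xi)=0$. By Corollary \ref{linalg} a),
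\begin{equation}\label{adjoint}
\tilde e\wedge\tilde e'=0\qquad\text{for all } e,e'\in K .
\end{equation}
This is the vanishing of the adjoint form found in \cite{CNP}.

Let $\Gamma\subset\PP(W^*)$ be the image of the Gauss map of $C$, and let $\Gamma_0$ be the rational normal curve $(1:t:\dots:t^{g-1})$.

\begin{prop}\label{gauss}
We have $\Gamma=\Gamma_0$.
\end{prop}

\begin{proof}
By \eqref{adjoint}, the sections $\tilde e$ generate an invertible subsheaf of $\cF$. It maps isomorphically onto $\omega_C(-D)$, where $D$ is the base divisor of $f^*K$. So every form vanishing on $D$ lifts to $\cF$. Since $K\neq W$, the divisor $D$ is strictly larger than the base divisor of $f^*W$. This means that some $q\in\Gamma$ annihilates $K=P\cdot\CC[t]_{g-1-r}$, and this holds for general $P\in\PP(\CC[t]_r)$.

For fixed $q$, the polynomials $P$ with this property form the kernel of the Hankel matrix $(q(t^{i+j}))$ of size $(g-r)\times(r+1)$. Both sizes are at least $2$, so the matrix has rank $1$ if $q\in\Gamma_0$ and rank at least $2$ otherwise. If $\Gamma\ne\Gamma_0$, these kernels sweep out a subset of $\PP(\CC[t]_r)$ of dimension at most $r-1$ as $q$ moves in $\Gamma$. This is a contradiction.
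\end{proof}

Consequently there are rational functions $t$ and $F$ on $\cC$ such that, on the fibres,
\[
f^*u_i=t^iF\,dt,\qquad 0\le i\le g-1 .
\]
We denote by a prime the derivative with respect to $t$ along $C$.

\begin{prop}\label{ode}
On $C$, the function $F'/F$ belongs to $\CC(t)$. As an element of $\CC(t)$, it is determined by the frame $u_i$ and does not depend on the family of curves.
\end{prop}

\begin{proof}
Away from finitely many points of $C$, the function $t$ and local coordinates on $\cU$ are coordinates on $\cC$. In these coordinates
\[
\partial_tz=F\varrho,\qquad \varrho=\sum_i t^iu_i^*,
\]
where the dual frame $u_i^*$ is seen as a local map from $\cU$ to $\CC^g$. Let $\xi$ be as in \eqref{xi}, and let $\partial_\xi$ be its lift with $t$ constant. By \eqref{adjoint} there is $b\in\CC(C)$ such that all the $\tilde e$ annihilate $\partial_\xi+b\partial_t$. That is,
\[
e(\partial_\xi z)+bF\,e(\varrho)=0\quad\text{on } C,\qquad e\in K .
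\]
We differentiate with respect to $t$ and divide by $F$:
\begin{equation}\label{eq}
\chi\, e(\varrho)+b\,e(\varrho)'+e(\partial_\xi\varrho)=0,\qquad \chi=\frac{\partial_\xi F}F+b\frac{F'}F+b' .
\end{equation}
Take $e_1,e_2\in K$ with $e_1(\varrho)=P$ and $e_2(\varrho)=tP$. Subtracting $t$ times the equation for $e_1$ from the equation for $e_2$, we get
\[
bP=t\,e_1(\partial_\xi\varrho)-e_2(\partial_\xi\varrho).
\]
The right side is a polynomial in $t$. So $b\in\CC(t)$, and its finite poles are among the $t_i$. By \eqref{eq} also $\chi\in\CC(t)$. Both functions are determined by $\xi$ and $\varrho$.

We claim that $b$ has a pole at $t_1$. Since $t_1$ is general, our coordinates are valid at all the points of $C$ over $t_1$. If $b$ were regular there, then $\tilde e_1$ would vanish at these points, since it would annihilate both $\partial_t$ and $\partial_\xi+b\partial_t$. So $\tilde e_1/(t-t_1)$ would be a holomorphic section of $\cF$ lifting the form given by $P/(t-t_1)$. This form is not in $K$, which proves the claim.

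Now take $n+1$ vectors $\xi_0,\dots,\xi_n$ as in \eqref{xi}, attached to disjoint general $r$-tuples, with corresponding functions $b_j,\chi_j$. There is a nontrivial relation $\sum\lambda_j\xi_j=0$, and by the claim $\sum\lambda_jb_j\ne0$. The terms $\partial_{\xi_j}F$ cancel in $\sum\lambda_j\chi_j$, and we obtain
\[
\frac{F'}F=\frac{\sum\lambda_j(\chi_j-b_j')}{\sum\lambda_jb_j} .
\]
Given two families of curves, the same $r$-tuples can be used for both.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We first observe that a complex scalar $\zeta$ which preserves $H_1(A,\QQ)\subset W^*$ is rational. This is clear if $\zeta$ is real. If it were not real, the complex line through a period would give an elliptic curve in $A$, against part a).

\emph{Step 1: the hyperelliptic curve.} Let $d$ be the degree of $t:C\to\PP^1$. By Proposition \ref{ode}, the function $F^d$ and the norm of $F$ have the same logarithmic derivative, so $F^d\in\CC(t)$. Let $H$ be the smooth curve with function field $\CC(t,F)$, and let $\pi:C\to H$ be the natural map. Then $H$ is a cyclic cover of $\PP^1$, say of degree $N$, and a generator of its Galois group multiplies $F$ by a primitive $N$-th root of unity $\zeta$.

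The forms $t^iF\,dt$ are holomorphic on $H$, because their pull-backs are. Hence $N\ge2$, and $JC\to A$ kills the identity component of the kernel of $JC\to JH$. So there are an integer $m\geq1$, a surjection $\psi:JH\to A$ and a point $a\in A$ such that
\begin{equation}\label{factor}
mf=a+\psi\circ j\circ\pi,
\end{equation}
where $j$ is an Abel--Jacobi map. The Galois generator acts on $\psi^*W$ as the scalar $\zeta$, so $\zeta$ preserves $H_1(A,\QQ)$. Thus $N=2$ and $H$ is hyperelliptic. We take a Weierstrass point as base point of $j$. After shrinking $\cU$, all these data exist in the family.

\emph{Step 2: the genus $h$ of $H$ is $g$.} Let $H^0(\omega_H)=W\oplus W'$ be the orthogonal decomposition given by $\psi$. The product of section 2 for the family of Jacobians $JH$ factors through the multiplication of forms in $H^0(\omega_H^{2})$. By (P1) and (P2), the space $\TT^*$ is then a quotient of $WH^0(\omega_H)/WW'$, the products being taken in $H^0(\omega_H^2)$.

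Under the usual identification $H^0(\omega_H)=\CC[t]_{h-1}$ we have $W=Q\cdot\CC[t]_{g-1}$ for some polynomial $Q$. Hence $\dim WH^0(\omega_H)=g+h-1$. If $W'\ne0$, then $\dim WW'\ge h-1$ by \eqref{sum}, and $n\le g$. So $W'=0$ and $\psi$ is an isogeny.

\emph{Step 3: the point $a$ is torsion.} Let $z_a$ be a local lift to $\CC^g$ of the section $a$, and let $\xi$ be as in \eqref{xi}. Both $mf$ and $\psi\circ j\circ\pi$ take values in $V_2$, and they have the same derivative along $C$. By Corollary \ref{linalg} a), at a general $p\in C$ their derivatives along $\partial_\xi$, seen as linear forms on $K$, are multiples of $ev_{t(p)}|_K$. By \eqref{factor} the same holds for $dz_a(\xi)|_K$. This form does not depend on $p$, and $\dim K\ge2$. Therefore
\[
dz_a(\xi)|_K=0 .
\]

Let now $e\in W$ be a general polynomial, with roots $t_1,\dots,t_{g-1}$. The annihilator of $W\cdot e$ in $\TT$ is $\TT\cap\langle ev_{t_1},\dots,ev_{t_{g-1}}\rangle$. It is spanned by the vectors \eqref{xi} attached to $(t_1,\dots,t_{r-1},t_l)$ for $r\le l\le g-1$, and each of these has $e$ in its kernel. So $e\,dz_a\in W\cdot e$. If $a$ were not torsion, it would generate the simple variety $A$. Corollary \ref{count}, applied to the section $a$ over $\cU$ with $R=W$, would then give $n+g\le2g$. Hence $a$ is torsion. Multiplying \eqref{factor} by its order, we can assume that $mf(C)=\psi(H)$.

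\emph{Step 4: uniqueness.} By Proposition \ref{ode}, the functions $F$ attached to two curves in $V_2(A)$ differ by a constant factor. So they define the same curve $H$, and the differentials of the two isogenies $\psi$ are proportional. The factor preserves $H_1(A,\QQ)$, so it is rational. The curve $H\subset JH$ is symmetric, and a change of Weierstrass point translates it by a $2$-torsion point. Thus a single $\psi$ serves for all the curves in $V_2(A)$, as in the statement. Conversely, a curve whose image under multiplication by $m$ is $m'\psi(H)$ lies in $V_2(A)$, by invariance under isogenies.

Finally, let $H'$ be a hyperelliptic curve whose Jacobian is isogenous to $A$. Its image is a curve in $V_2(A)$, so $H'$ dominates $H$. Both have genus $g\geq 3$, hence $H'\cong H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
In a), a non-torsion point of $V_2(A_y)$ would generate $A_y$ and would move in a family $\cZ$ dominating $\cY$, against Theorem \ref{points}. The very general Jacobian is simple, and $3g-3\ge2g+1$ for $g\ge4$.

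In b), Theorem \ref{main} shows that the Jacobian of the very general curve $D$ of the subvariety is isogenous to some $JH$. The curve $H$ has $2g-1$ moduli, so it is a very general hyperelliptic curve. For such $H$ and $g\ge4$, \cite[Theorem 1.1]{NP} states that an isogeny $JD\to JH$ forces $D\cong H$.
\end{proof}

\section{A non-hyperelliptic family of dimension $g+1$}

To prove Theorem \ref{sharp} we use hyperelliptic Jacobians of dimension $g+1$ with an elliptic factor, and we show that the complementary factors are not isogenous to abelian varieties with a vanishing theta constant.

\subsection{The construction}
For $\tau$ in the upper half plane consider the curves
\[
w^2=\bigl(4t^3-g_2(\tau)t-g_3(\tau)\bigr)\prod_{j=1}^g\bigl((t-\wp(p_j,\tau))^2-\epsilon_j\bigr).
\]
For small nonzero $\epsilon_j$ they are hyperelliptic of genus $g+1$. For $\epsilon=0$ we get the elliptic curve $\CC/(\ZZ+\tau\ZZ)$ with each $p_j$ glued to $-p_j$. Let $(\Omega_{jl})_{0\le j,l\le g}$ be the period matrix in a basis adapted to this degeneration, and let $\vartheta$ be the odd Jacobi theta function. We use the classical degeneration formulas \cite[Chapter III]{Fa}. For $j\geq 1$, the function $q_j=\exp(2\pi i\Omega_{jj})$ is $\epsilon_j$ times a unit. The other entries are holomorphic at $\epsilon=0$, where
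\[
\Omega_{00}=\tau,\qquad\Omega_{0j}=2p_j,\qquad \exp(2\pi i\Omega_{jl})=s_{jl}(\tau)^2\quad(1\le j<l),
\]
with
\[
s_{jl}(\tau)=\frac{\vartheta(p_l-p_j,\tau)}{\vartheta(p_l+p_j,\tau)} .
\]
In particular $\Omega_{00}$, the $\Omega_{0j}$ and the $q_j$ are local coordinates on the parameter space.

Fix distinct primes $N_1,\dots,N_g>4^{g+1}g$. We work near a point with $p_j=1/N_j$ and $\epsilon=0$, on the slice $\Omega_{0j}=2/N_j$. Since these entries are rational, the Jacobian surjects onto the principally polarized abelian variety with period matrix $\Omega'=(\Omega_{jl})_{1\le j,l\le g}$. So this variety is generated by a curve in $V_2$. The matrices $\Omega'$ are parametrized by $\Omega_{00}$, in a small disc, and by $\Omega_{11},\dots,\Omega_{gg}$, of large imaginary part.

For $p_j=1/N_j$, the functions $s_{jl}$ are holomorphic and nowhere zero on the upper half plane. We need their behaviour at the cusps. Let $c$ be an integer and let $p$ be real with $cp\notin\ZZ$. For $\tau=iY/(ciY+1)$ and $Y\to+\infty$, the transformation formula for $\vartheta$ gives
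\[
\log|\vartheta(p,\tau)|=\tfrac12\log Y-\pi Y\bigl(\langle cp\rangle-\tfrac12\bigr)^2+O(1),
\]
where $\langle\ \rangle$ is the fractional part. Let $\Sigma$ be the grid of points $a=(a_1,\dots,a_g)$ with
\[
a_j\in\tfrac1{N_j}\ZZ,\qquad \tfrac{j-1}{2g}<a_j<\tfrac j{2g}.
\]
Each coordinate takes more than $4^g$ values. By the Chinese remainder theorem, for each $a\in\Sigma$ there is $c$ with $\langle cp_j\rangle=a_j$ for all $j$. At this cusp
\begin{equation}\label{cusp}
\log|s_{jl}(\tau)|=-2\pi Y a_j(1-2a_l)+O(1),\qquad j<l .
\end{equation}
In particular $s_{12}$ is not constant, so the matrices $\Omega'$ form a family of dimension $g+1$.

\subsection{Theta constants}

\begin{lem}\label{null}
Let $\gamma\in GSp_{2g}(\QQ)^+$ and let $[\alpha,\beta]$ be an even half-integer characteristic. Then $\theta[\alpha,\beta](\gamma\Omega')$ does not vanish identically on the family.
\end{lem}

\begin{proof}
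The group $Sp_{2g}(\ZZ)$ permutes the zero loci of the even theta constants and is transitive on rational Lagrangian subspaces. So we can assume that $\gamma\Omega'=\kappa X\Omega'X^{t}+R$, with $\kappa\in\QQ_{>0}$, $X\in GL_g(\QQ)$ and $R$ rational and symmetric. Then
\[
\theta[\alpha,\beta](\gamma\Omega')=\sum_{m\in X^t(\ZZ^g+\alpha)}\zeta_m\exp(\pi i\kappa\, m^t\Omega'm),
\]
where $|\zeta_m|=1$, and $\zeta_{-m}=\zeta_m$ because the characteristic is even. Suppose that this sum is identically zero.

Choose positive numbers $\lambda_1,\dots,\lambda_g$ which are linearly independent over $\QQ$, and let $I$ be the set of indices $m$ minimizing $\sum\lambda_jm_j^2$. The elements of $I$ differ only in the signs of their coordinates. Put $\Omega_{00}=\tau$ and $\Omega_{jj}=i\lambda_j\Lambda$, and let $\Lambda\to+\infty$. The leading term gives
\begin{equation}\label{lead}
\sum_{m\in I}\zeta_m\prod_{j<l}s_{jl}(\tau)^{2\kappa m_jm_l}=0
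\end{equation}
for suitable determinations of the powers. By analytic continuation this holds on the whole upper half plane.

By \eqref{cusp}, at the cusp attached to $a\in\Sigma$ the term of index $m$ has absolute value $\exp(-4\pi\kappa Y\ell_m(a)+O(1))$, where
\[
\ell_m(a)=\sum_{j<l}m_jm_l\,a_j(1-2a_l).
\]
If $m,m'\in I$ and $m'\ne\pm m$, then $m_jm_l\ne m_j'm_l'$ for some $j<l$, so the polynomials $\ell_m$ and $\ell_{m'}$ are different. The product of all these differences is a nonzero polynomial of degree at most $4^g$ in each variable. It is therefore nonzero at some $a\in\Sigma$. At that cusp one pair $\pm m$, whose terms are equal, dominates all the others in \eqref{lead}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The quotients of hyperelliptic Jacobians of genus $g+1$ form a countable union of irreducible locally closed subsets of $\cA_g$. By Baire's theorem, the closure $\cY$ of one of them contains our family. Then $\cY$ satisfies \eqref{hyp} and $\dim\cY\ge g+1$. By Theorem \ref{main} a), its very general member has Picard number one.

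Suppose that this member is isogenous to a hyperelliptic Jacobian. The isogeny respects the polarizations up to a scalar, and a hyperelliptic Jacobian of genus $g\ge3$ has a vanishing even theta constant. So $\cY$ lies in one of the countably many Hecke translates of the theta-null divisor. By Baire's theorem again, some $\theta[\alpha,\beta](\gamma\Omega')$ vanishes identically, against Lemma \ref{null}.

Hence the very general member of $\cY$ is not isogenous to a hyperelliptic Jacobian, and Theorem \ref{main} b) gives $\dim\cY=g+1$.
\end{proof}

\begin{rem}\label{last}
The same construction, with $g-1$ in place of $g$, gives a $g$-dimensional family of hyperelliptic Jacobians of genus $g$ with an elliptic factor. So the hypothesis $\dim\cY\ge g+1$ in Theorem \ref{main} a) cannot be weakened.
\end{rem}

\begin{thebibliography}{BCFN}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

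\bibitem[ACZ]{ACZ} Y. Andr\'e, P. Corvaja, U. Zannier, \emph{The Betti map associated to a section of an abelian scheme} (with an appendix by Z. Gao), Invent. Math. 222 (2020), 161--202.

\bibitem[Be]{Be} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986), 647--651.

\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem[CP]{CP} A. Collino, G.P. Pirola, \emph{The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995), 59--88.

\bibitem[CNP]{CNP} E. Colombo, J.C. Naranjo, G.P. Pirola, \emph{On the dimension of Voisin sets in the moduli space of abelian varieties}, arXiv:2004.06907.

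\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Fa]{Fa} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Me]{Me} J.-F. Mestre, \emph{Couples de jacobiennes isog\`enes de courbes hyperelliptiques de genre arbitraire}, preprint (2009); see also the introduction of \cite{NP}.

\bibitem[NP]{NP} J.C. Naranjo, G.P. Pirola, \emph{Hyperelliptic Jacobians and isogenies}, Adv. Math. 335 (2018), 896--909; arXiv:1705.10154.

\bibitem[SZ]{SZ} J. Steenbrink, S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985), 489--542.

\bibitem[Vo1]{Vo1} C. Voisin, \emph{Chow rings and gonality of general abelian varieties}, Ann. H. Lebesgue 1 (2018), 313--332; arXiv:1802.07153.

\bibitem[Vo2]{Vo2} C. Voisin, \emph{On the Chow ring of very general abelian varieties and a question of Pirola}, arXiv:2607.07053.

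\end{thebibliography}

\end{document}
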